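\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\Kan{\mathrm{Kan}}
\def\TP{\mathrm{TP}}
\def\Diff{\mathrm{Diff}}
\def\End{\mathrm{End}}
\def\pr{\mathrm{pr}}
\def\cyc{\sum_{\mathrm{cyc}}}

\title{On Special Jordan Brackets and Kantor Doubles\\ of Transposed Poisson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Jordan bracket on an associative supercommutative algebra $\Gamma$ defines a Jordan superalgebra $\Kan(\Gamma)$, the Kantor double of $\Gamma$. The problem of deciding when this superalgebra is special was solved in the 1990s for Poisson brackets and for brackets of vector type. For general brackets, Shestakov conjectured a criterion in 2009 and left its sufficiency open. We solve the problem for all unital $\Gamma$ over a field of characteristic not~$2$: the double is special if and only if the bracket satisfies one explicit identity of degree three. We also prove that the Kantor double of every transposed Poisson algebra, with or without a unit, is special.
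\end{abstract}

\section{Introduction}

An associative superalgebra $A$ over a field $\Bbbk$, $\operatorname{char}\Bbbk\ne2$, equipped with the product
\[
u\circ v=\tfrac12\bigl(uv+(-1)^{|u||v|}vu\bigr)
\]
is a Jordan superalgebra $A^{(+)}$. Subalgebras of such superalgebras are called {\em special}.

Another source of Jordan superalgebras is the doubling process of Kantor \cite{Kantor}. Let $\Gamma$ be an associative supercommutative algebra with a {\em bracket}, i.e., an even super skew-symmetric bilinear operation $\{\,,\}$. Its {\em Kantor double} is the space $\Kan(\Gamma)=\Gamma\oplus\Gamma x$, where $|ax|=|a|+1$, with the multiplication
\begin{gather*}
a\cdot b=ab,\qquad a\cdot bx=(ab)x,\qquad ax\cdot b=(-1)^{|b|}(ab)x,\\
ax\cdot bx=(-1)^{|b|}\{a,b\}.
\end{gather*}
The bracket is said to be {\em Jordan} if $\Kan(\Gamma)$ is a Jordan superalgebra. Such brackets were described by King and McCrimmon \cite{KM92,KM95}. If $\Gamma$ is unital then a Jordan bracket splits into two parts, a derivation and a biderivation:
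\begin{equation}\label{eq:split}
D(a)=\{a,1\},\qquad \langle a,b\rangle=\{a,b\}-D(a)b+aD(b).
\end{equation}
Poisson brackets are those with $D=0$, and brackets {\em of vector type} are those with $\langle\,,\rangle=0$.

The question of when $\Kan(\Gamma)$ is special has been answered in these two extreme cases. In \cite{McC}, it was proved that the double of a bracket of vector type is always special. The double of a Poisson bracket is special if and only if $\{\{a,b\},c\}=0$ identically \cite{Sh93,Sk}. For an arbitrary Jordan bracket, the double is a homomorphic image of a special superalgebra \cite{MSZ}. In \cite{Sh09}, Shestakov conjectured a speciality criterion for Jordan brackets extending the Poisson one. He proved its necessity and left the sufficiency open.

In this paper, we solve the speciality problem for all unital Jordan brackets. Namely (Theorem~\ref{thm:main}), $\Kan(\Gamma)$ is special if and only if
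\begin{equation}\label{eq:crit}
\langle\langle a,b\rangle,c\rangle+D(a)\langle b,c\rangle-(-1)^{|a||b|}D(b)\langle a,c\rangle=0
\end{equation}
for all homogeneous $a,b,c\in\Gamma$. The embedding is explicit: the double acts by first-order operators on functions and differential forms. We know \cite{Sh09} only from its abstract, so we prove both implications and claim no novelty for the necessity. Remark~\ref{rem:unique} shows that \eqref{eq:crit} is the only identity of its degree and order that can extend the Poisson criterion.

We also consider a large class of Jordan brackets for which $D$ is not defined. A {\em transposed Poisson algebra} \cite{BBGW} is an associative commutative algebra, not necessarily unital, with a Lie bracket such that
\begin{equation}\label{eq:TP}
2c\{a,b\}=\{ca,b\}+\{a,cb\}.
\end{equation}
Its Kantor double is a Jordan superalgebra \cite{FO1}. Speciality was known for the brackets coming from Novikov--Poisson algebras \cite{ZZ} and for mutations of unital transposed Poisson algebras \cite{FO2}. We prove it for every transposed Poisson algebra (Theorem~\ref{thm:TP}).

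The model example of \eqref{eq:TP} is the bracket $a'b-ab'$ on a differential algebra, but a transposed Poisson algebra need not embed into such an example. Instead of an embedding we use a weight criterion, which recognizes by their weight the differential polynomials expressible through the given operations. Criteria of this kind go back to the description of free Novikov algebras \cite{DL}; in \cite{KMS} they serve to prove embedding theorems for derived varieties.

\section{Kantor doubles and Jordan brackets}

We use the Koszul sign rule. A multi-linear formula in which no parities appear is written for even arguments; for arbitrary homogeneous arguments, each interchange of $u$ and $v$ contributes the factor $(-1)^{|u||v|}$. A computation with even multi-linear maps that is written in this way is valid for superspaces. Tensor products of superalgebras are graded ones. The symbol $\cyc$ denotes the sum over the cyclic permutations of $a,b,c$.

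Let $\Gamma$ be unital with a Jordan bracket. By \cite{KM92}, we have
\begin{gather}
\{a,bc\}=\{a,b\}c+b\{a,c\}-D(a)bc,\label{eq:KM1}\\
\cyc\bigl(\{\{a,b\},c\}+\{a,b\}D(c)\bigr)=0.\label{eq:KM2}
\end{gather}
By \eqref{eq:KM1}, $D$ is a derivation of the product, and $\langle\,,\rangle$ is a skew-symmetric biderivation, i.e., a derivation in each argument. Setting $c=1$ in \eqref{eq:KM2} shows that $D$ is a derivation of the bracket. Hence
\begin{equation}\label{eq:Dinv}
D\langle a,b\rangle=\langle D(a),b\rangle+\langle a,D(b)\rangle .
\end{equation}
Denote the left-hand side of \eqref{eq:crit} by $S(a,b,c)$.

\begin{Example}\label{ex:B}
Let $B=B_0\oplus B_1$ be a unital supercommutative algebra with an odd derivation $d$. On $\Gamma=B_0$, put
\[
D=-d^2,\qquad \langle a,b\rangle=da\,db .
\]
Then $\langle\,,\rangle$ is a skew-symmetric biderivation satisfying \eqref{eq:Dinv}, and $d\langle a,b\rangle=D(b)\,da-D(a)\,db$. Multiplying by $dc$, we get $S(a,b,c)=0$. In general, both parts of this bracket are nonzero.
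\end{Example}

The following lemma allows us to ignore the summand $\Gamma x$ when checking injectivity. It does not require a unit.

\begin{Lemma}\label{lem:even}
Let $\Gamma$ be an associative supercommutative algebra with a bracket. If there is a homomorphism $\rho\colon\Kan(\Gamma)\to A^{(+)}$ which is injective on $\Gamma$, then $\Kan(\Gamma)$ is a special Jordan superalgebra.
\end{Lemma}

\begin{proof}
Let $\Bbbk[\theta]$ be the Grassmann algebra with one odd generator. Define $\sigma\colon\Kan(\Gamma)\to\Bbbk[\theta]\otimes\Kan(\Gamma)$ by
\[
\sigma(a)=1\otimes a,\qquad \sigma(ax)=1\otimes ax+(-1)^{|a|}\theta\otimes a .
\]
Clearly, $\sigma(a)\sigma(b)=\sigma(ab)$ and $\sigma(a)\sigma(bx)=\sigma((ab)x)$. The terms of $\sigma(ax)\sigma(bx)$ containing $\theta$ are $(-1)^{|a|+1}\theta\otimes(ab)x$ and $(-1)^{|a|}\theta\otimes(ab)x$, and they cancel. So $\sigma$ is a homomorphism, and $(\mathrm{id}\otimes\rho)\sigma$ maps $\Kan(\Gamma)$ homomorphically to $(\Bbbk[\theta]\otimes A)^{(+)}$. If $a+bx$ is in the kernel then the coefficient of $\theta$ gives $b=0$, and then $a=0$.
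\end{proof}

\section{Differential forms and the speciality criterion}

\begin{Proposition}\label{prop:nec}
If $\Gamma$ is unital and $\Kan(\Gamma)$ is special then \eqref{eq:crit} holds.
\end{Proposition}

\begin{proof}
Let $G$ be the Grassmann algebra of countable rank. The double of $(G\otimes\Gamma)_0$ is a subalgebra of $G\otimes\Kan(\Gamma)$, so it is special. The identity $S=0$ for $(G\otimes\Gamma)_0$ is equivalent to \eqref{eq:crit} for $\Gamma$. Hence we may assume $\Gamma=\Gamma_0$.

Suppose $\Kan(\Gamma)\subseteq A^{(+)}$, and write $x$ for the element $1x$. In this proof, juxtaposition means the product in $A$, the product of $\Gamma$ is $\circ$, and $[\,,]$ is the supercommutator. Put $d=[x,\cdot\,]$ and $\delta=d^2=[x^2,\cdot\,]$.

If at most one of $p,q,r\in A$ is odd then
$(p\circ q)\circ r-p\circ(q\circ r)=\frac14[q,[p,r]]$.
The Jordan associators of $(a,b,c)$, $(a,b,x)$, $(a,x,b)$ vanish for $a,b,c\in\Gamma$. Therefore,
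\begin{equation}\label{eq:central}
[[a,b],c]=0,\qquad [da,b]=0,\qquad d[a,b]=0 .
\end{equation}
Next, $D(a)=(a\circ x)\circ x=-\frac14\delta a$, so $\delta\Gamma\subseteq\Gamma$. Since $a\circ x=ax+\frac12da$ and $x\,db=\delta b-db\,x$, we have
\[
(a\circ x)(b\circ x)=abx^2+\tfrac12(a\,db+b\,da)x+\tfrac12a\,\delta b+\tfrac14da\,db .
\]
The equality $\delta[a,b]=0$ implies $a\,\delta b-b\,\delta a=a\circ\delta b-b\circ\delta a$. Skew-symmetrizing the last display and using \eqref{eq:split}, we obtain
\begin{equation}\label{eq:Lambda}
\langle a,b\rangle=\tfrac12[a,b]x^2+\tfrac14\,da\circ db .
\end{equation}
Together with \eqref{eq:central}, this gives
\begin{equation}\label{eq:dLambda}
d\langle a,b\rangle=D(b)\,da-D(a)\,db,\qquad
[\langle a,b\rangle,c]=\tfrac12[a,b]\,\delta c .
\end{equation}

Apply $\delta$ to $[a,b\circ c]=[a,b]c+[a,c]b$. The result shows that $t=[a,b]\,\delta c$ is skew-symmetric in all of $a,b,c$. By \eqref{eq:Lambda} and \eqref{eq:dLambda},
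\[
\langle\langle a,b\rangle,c\rangle=\tfrac14tx^2+\tfrac14\bigl(D(b)(da\circ dc)-D(a)(db\circ dc)\bigr).
\]
On the other hand, $D(b)[a,c]-D(a)[b,c]=\frac12t$. So, by \eqref{eq:Lambda}, the right-hand side equals $D(b)\langle a,c\rangle-D(a)\langle b,c\rangle$.

It remains to replace these two associative products with Jordan ones. By \eqref{eq:dLambda}, $[a,c]\,\delta b$ is a multiple of a commutator of two elements of $\Gamma$, so it is annihilated by $\delta$. Hence $[a,c]\,\delta^2b=0$, and \eqref{eq:dLambda} shows that $\langle a,c\rangle$ commutes with $D(b)$. The same holds for $\langle b,c\rangle$ and $D(a)$.
\end{proof}

The first equality in \eqref{eq:dLambda} is the only relation needed to construct a representation.

\begin{Proposition}\label{prop:suff}
Let $\Gamma$ be a unital associative supercommutative algebra with an even derivation $D$ and an even skew-symmetric biderivation $\langle\,,\rangle$ satisfying \eqref{eq:Dinv} and \eqref{eq:crit}. Then the double of the bracket $\{a,b\}=\langle a,b\rangle+D(a)b-aD(b)$ is a special Jordan superalgebra.
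\end{Proposition}

\begin{proof}
Let $\Omega$ be the module of K\"ahler differentials of $\Gamma$, with $|da|=|a|$. It is the quotient of the space $\Gamma\otimes\Gamma$, spanned by the symbols $f\,db$, by the relations $f\,d(bc)=fb\,dc+fc\,db$. Define a skew-symmetric $\Gamma$-bilinear form on $\Omega$ and a $\Bbbk$-linear map $\iota\colon\Omega\to\Gamma$ by
\[
(f\,da\mid g\,db)=fg\langle a,b\rangle,\qquad
\iota(f\,db)=\langle f,b\rangle-fD(b).
\]
The form is well defined since $\langle\,,\rangle$ is a biderivation. So is $\iota$, since $\langle f,bc\rangle=\langle fb,c\rangle+\langle fc,b\rangle$. Moreover,
\begin{equation}\label{eq:iota}
\iota(f\omega)=f\iota(\omega)+(df\mid\omega),\qquad f\in\Gamma,\quad\omega\in\Omega .
\end{equation}

Let $M$ be the quotient of $\Omega$ by the submodule generated by all
\[
R(a,b)=d\langle a,b\rangle+D(a)\,db-D(b)\,da .
\]
We have $(R(a,b)\mid dc)=S(a,b,c)=0$, and
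\[
\iota(R(a,b))=-D\langle a,b\rangle+\langle D(a),b\rangle+\langle a,D(b)\rangle=0 .
\]
In view of \eqref{eq:iota}, both the form and $\iota$ are defined on $M$. Further,
\[
R(ac,b)-aR(c,b)-cR(a,b)=\langle c,b\rangle\,da+\langle a,b\rangle\,dc,
\]
so
\begin{equation}\label{eq:skew}
\langle a,b\rangle\,dc\in M\quad\text{is skew-symmetric in all of }a,b,c .
\end{equation}

Consider the following operators on $V=\Gamma\oplus M$: the multiplication $L_a$ by $a\in\Gamma$, and
\[
T_af=2a\,df+f\,da,\qquad T_a\omega=2a\,\iota(\omega)+(da\mid\omega),\qquad f\in\Gamma,\quad\omega\in M .
\]
We claim that
\begin{equation}\label{eq:LT}
L_aT_b+T_bL_a=2T_{ab},\qquad T_aT_b-T_bT_a=2L_{\{a,b\}} .
\end{equation}
The first equality follows from the Leibniz rule on $\Gamma$ and from \eqref{eq:iota} on $M$. For $f\in\Gamma$,
\[
T_aT_bf=2a\langle b,f\rangle+2b\langle a,f\rangle-4abD(f)+\bigl(\langle a,b\rangle-2aD(b)\bigr)f .
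\]
The first three terms are symmetric in $a,b$, so the second equality holds on $\Gamma$. For $\omega\in M$,
\begin{align*}
(T_aT_b-T_bT_a)\omega={}&2a\bigl(\iota(\omega)\,db+d(db\mid\omega)\bigr)-2b\bigl(\iota(\omega)\,da+d(da\mid\omega)\bigr)\\
&+(db\mid\omega)\,da-(da\mid\omega)\,db .
\end{align*}
Let $\omega=f\,dc$. By \eqref{eq:skew}, the second line equals $2\langle a,b\rangle\omega$. By \eqref{eq:skew} and $R(b,c)=0$,
\[
\iota(\omega)\,db+d(db\mid\omega)
=\langle f,c\rangle\,db+\langle b,c\rangle\,df+f\bigl(d\langle b,c\rangle-D(c)\,db\bigr)
=-D(b)\omega .
\]
So the first line equals $2(D(a)b-aD(b))\omega$, and \eqref{eq:LT} is proved.

Finally, we restore the signs. Let $\kappa$ be the operator $v\mapsto(-1)^{|v|}v$ on $V$. Make $\End(V)$ a superalgebra using the grading of $V$ in which the parity of $M$ is reversed, and put
\[
\rho(a)=L_a,\qquad \rho(ax)=T_a\kappa .
\]
The map $\rho$ is even, and $\rho(a)\circ\rho(b)=\rho(ab)$. Since $\kappa L_b=(-1)^{|b|}L_b\kappa$ and $\kappa T_b=(-1)^{|b|}T_b\kappa$, the relations \eqref{eq:LT} give
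\begin{align*}
\rho(a)\circ\rho(bx)&=\tfrac12\bigl(L_aT_b+(-1)^{|a||b|}T_bL_a\bigr)\kappa=\rho((ab)x),\\
\rho(ax)\circ\rho(bx)&=\tfrac12(-1)^{|b|}\bigl(T_aT_b-(-1)^{|a||b|}T_bT_a\bigr)=(-1)^{|b|}\rho(\{a,b\}).
\end{align*}
Thus $\rho\colon\Kan(\Gamma)\to\End(V)^{(+)}$ is a homomorphism. As $L_a1=a$, Lemma~\ref{lem:even} applies.
\end{proof}

The two propositions yield our first main result.

\begin{Theorem}\label{thm:main}
Let $\Gamma$ be a unital associative supercommutative algebra with a Jordan bracket over a field of characteristic not $2$. Then $\Kan(\Gamma)$ is special if and only if the identity \eqref{eq:crit} holds in $\Gamma$.
\end{Theorem}

For $\langle\,,\rangle=0$ the condition is empty, and for $D=0$ it reads $\{\{a,b\},c\}=0$. So Theorem~\ref{thm:main} contains the results of \cite{McC,Sh93,Sk} mentioned above.

\begin{Corollary}
Unital algebras with a Jordan bracket whose double is special form a variety. In particular, this class is closed under homomorphic images. If such an algebra is purely even and has no nonzero nilpotent elements then its bracket is of vector type.
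\end{Corollary}

\begin{proof}
Only the last statement needs a proof. By \eqref{eq:skew}, $\langle a,b\rangle\,da=0$ in $M$. Pairing with $db$ gives $\langle a,b\rangle^2=0$.
\end{proof}

\begin{Remark}\label{rem:unique}
Define the {\em order} of an expression as the total number of brackets and symbols $D$ in it. Consider a multi-linear identity $F(a,b,c)=0$ of order two that holds for all unital brackets with a special double. By the Leibniz rules, $F$ is a linear combination of expressions of five types:
\[
\langle\langle a,b\rangle,c\rangle,\quad \langle a,b\rangle D(c),\quad \langle D(a),b\rangle c,\quad D(a)D(b)c,\quad D^2(a)bc .
\]
Subtracting a combination of $S(a,b,c)$, $S(b,c,a)$, $S(c,a,b)$, we remove the first type. The remaining $15$ expressions are linearly independent in Example~\ref{ex:B} with $B$ freely generated by all $d^ja$, $d^jb$, $d^jc$. The double of that example is special by Proposition~\ref{prop:suff}. Hence $F$ is a combination of the three copies of $S$. Their sum is the left-hand side of \eqref{eq:KM2}. Therefore, if $F$ equals $\{\{a,b\},c\}$ for Poisson brackets then $F=S(a,b,c)$ for all Jordan brackets.
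\end{Remark}

\section{A weight criterion for transposed Poisson algebras}

From now on, algebras with a bracket are purely even and need not be unital. In a transposed Poisson algebra, put
\[
\Delta_{a,b}c=\tfrac12\bigl(\{ca,b\}+\{cb,a\}\bigr),\qquad
E(a,b,c;e,f)=\Delta_{\Delta_{a,b}e,\,c}f .
\]
For the bracket $a'b-ab'$ on a differential algebra, these are $abc'$ and $abce'f'$. Items (a)--(c) below are essentially contained in \cite[Theorem~2.5]{BBGW}.

\begin{Lemma}\label{lem:ids}
The following hold in every transposed Poisson algebra.
\begin{itemize}
\item[\rm(a)] $\{ca,b\}=\Delta_{a,b}c+c\{a,b\}$ and $c\{a,b\}=\Delta_{b,c}a-\Delta_{a,c}b$. In particular, $\cyc c\{a,b\}=0$.
\item[\rm(b)] $e\Delta_{a,b}=\Delta_{ea,b}=\Delta_{a,eb}$, and $\Delta_{a,b}$ is a derivation of the product.
\item[\rm(c)] $\cyc\Delta_{c,f}\{a,b\}=0$ and $\cyc\Delta_{\{a,b\},c}f=0$.
\item[\rm(d)] $E(a,b,c;e,f)$ is symmetric in $a,b,c$ and in $e,f$.
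\item[\rm(e)] $\Delta_{c,g}\Delta_{a,b}e-\Delta_{c,b}\Delta_{a,g}e=E(a,c,g;b,e)-E(a,c,b;g,e)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Item (a) is immediate from \eqref{eq:TP}. It implies
\begin{equation}\label{eq:expand}
\{ab,c\}=\Delta_{b,c}a+\Delta_{a,c}b-\Delta_{a,b}c .
\end{equation}

(b) Expanding $4ce\{a,b\}$ by \eqref{eq:TP} twice, we get $\{ea,cb\}+\{ca,eb\}=2ce\{a,b\}$. Hence
\[
2(\Delta_{ea,b}c-\Delta_{a,eb}c)=\{cea,b\}+\{a,ceb\}-2ce\{a,b\}=0 .
\]
Also, $2e\Delta_{a,b}c=\Delta_{ea,b}c+\Delta_{a,eb}c$ by \eqref{eq:TP}. The Leibniz rule follows by expanding $\{(ce)a,b\}=\{c(ea),b\}$ by means of (a).

(c) Put $w=\{a,b\}$ and
\[
\alpha=\cyc\Delta_{c,f}w,\qquad \beta=\cyc\Delta_{w,f}c,\qquad \gamma=\cyc\Delta_{w,c}f .
\]
From $\cyc\{wc,f\}=0$ and \eqref{eq:expand} we get $\alpha+\beta=\gamma$. From $\cyc f\{w,c\}=0$ and (a) we get $\alpha=\beta$. The cyclic sum of the Jacobi identities for $fa,b,c$ is, by \eqref{eq:TP},
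\[
2\cyc\{fw,c\}-\cyc\{fc,w\}=0 .
\]
By \eqref{eq:expand} and $\alpha=\beta$, both sums here equal $\gamma$. Hence $\gamma=0$ and $\alpha=0$.

(d) Substitute $\Delta_{a,b}e=\{ea,b\}-e\{a,b\}$ and apply the second identity of (c) to the triple $ea,b,c$. This gives
\[
E(a,b,c;e,f)-E(a,c,b;e,f)=-e\cyc\Delta_{\{a,b\},c}f=0 .
\]
So $E$ is symmetric in the first three arguments, and we may omit them when the five variables are fixed. Compute $\{f,c\}\Delta_{a,b}e$ in two ways: by (a), and as $\Delta_{a\{f,c\},b}e$. We obtain
\begin{equation}\label{eq:E}
\{f,c\}\Delta_{a,b}e=E(e,f)-E(e,c)=E(f,e)-E(c,e).
\end{equation}
Thus the skew-symmetric expression $K(e,f)=E(e,f)-E(f,e)$ does not depend on the choice of its second variable. Then
\[
K(e,f)=K(e,c)=-K(c,e)=-K(c,f)=K(f,c)=K(f,e),
\]
so $K=0$.

(e) By (a), the left-hand side equals
\[
\Delta_{c,g}\bigl(\{ea,b\}-e\{a,b\}\bigr)+\Delta_{c,b}\bigl(\{g,ea\}-e\{g,a\}\bigr).
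\]
Apply (b) and the first identity of (c), for the triples $ea,b,g$ and $a,b,g$. What remains is
\[
-\{a,b\}\Delta_{c,g}e-\{g,a\}\Delta_{c,b}e=\Delta_{a\{b,g\},c}e=\{b,g\}\Delta_{a,c}e .
\]
Now use \eqref{eq:E}.
\end{proof}

Let $\TP(n,k)$ be the subspace of the free transposed Poisson algebra spanned by the multi-linear monomials in $z_1,\dots,z_n$ with $k$ brackets. Let $\Diff(n,k)$ be the subspace of the free commutative differential algebra spanned by the monomials $z_1^{(s_1)}\cdots z_n^{(s_n)}$ of {\em order} $s_1+\dots+s_n=k$. We use the same notation for any other set of $n$ variables. The {\em weight} of both spaces is $n-2k$. The rule $\{a,b\}=a'b-ab'$ defines a linear map
\[
\tau\colon\TP(n,k)\to\Diff(n,k)
\]
compatible with substitutions. A variable $z_i$ is {\em derived} in a monomial if $s_i>0$, and {\em naked} otherwise.

\begin{Lemma}\label{lem:absorb}
Let $h$ be a multi-linear differential polynomial of order $k$ in $y,z_1,\dots,z_m$, where $m>k$. Then $h=\sum_p h_p|_{w=yz_p}$, where $h_p\in\Diff(m,k)$ is a polynomial in $w$ and the $z_i$ with $i\ne p$.
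\end{Lemma}

\begin{proof}
Every monomial of $h$ has a naked variable $z_p$, and $y^{(r)}z_p$ differs from $(yz_p)^{(r)}$ by terms of lower order in $y$. Use induction on $r$.
\end{proof}

\begin{Proposition}\label{prop:positive}
If $n>2k$ then $\tau\colon\TP(n,k)\to\Diff(n,k)$ is bijective.
\end{Proposition}

\begin{proof}
We use induction on $k$; the case $k=0$ is clear. For a polynomial $h$ of positive weight and order less than $k$, denote its unique preimage by $\hat h$.

Let $u\in\Diff(n,k)$ be a monomial with $\nu(u)$ derived variables. It has at least $k+1\ge2$ naked ones. Choose a derived variable $z_l$ and two naked variables $z_i,z_j$. Replace the factor $z_iz_jz_l^{(s)}$ of $u$ with $y^{(s-1)}$ to get a monomial $v\in\Diff(n-2,k-1)$, and put
\[
N(u;l,i,j)=\hat v|_{y=\Delta_{z_i,z_j}z_l}\in\TP(n,k).
\]
Then
\begin{equation}\label{eq:triang}
\tau N(u;l,i,j)=u+(\text{monomials whose set of derived variables is strictly larger}).
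\end{equation}
Let $F_\nu$ be the span of all $N(u;l,i,j)$ with $\nu(u)\ge\nu$. We will prove two claims: $F_1=\TP(n,k)$, and $N(u;l,i,j)$ modulo $F_{\nu(u)+1}$ depends only on $u$. They imply that $\TP(n,k)$ is spanned by one element $N$ for each $u$. By \eqref{eq:triang}, the images of these elements form a basis of $\Diff(n,k)$, as required.

For the first claim, note that $F_1$ contains $H|_{y=\Delta_{z_i,z_j}z_l}$ for every $H\in\TP(n-2,k-1)$. Take a monomial in $\TP(n,k)$ and an innermost bracket in it. If this bracket involves at least three variables then, by \eqref{eq:expand} and Lemma~\ref{lem:ids}(b), it is a combination of elements $\Delta_{z_i,z_j}z_l$ multiplied by the other variables involved. So the monomial lies in $F_1$. Otherwise the monomial is $H|_{y=\{z_i,z_j\}}$ with $H\in\TP(n-1,k-1)$. By Lemma~\ref{lem:absorb} and the induction hypothesis, $H=\sum_p\hat h_p|_{w=yz_p}$. It remains to expand $z_p\{z_i,z_j\}$ by Lemma~\ref{lem:ids}(a).

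For $k=1$, the second claim follows from Lemma~\ref{lem:ids}(b). Let $k\ge2$ and $\nu=\nu(u)$, and write $\equiv$ for congruence modulo $F_{\nu+1}$.

{\it Case 1: $\nu=k$.} All derived variables have order one. For any other derived variable $z_m$ and any third naked variable $z_p$, we have
\[
N(u;l,i,j)=\hat h|_{w=E(z_i,z_j,z_p;z_l,z_m)},
\]
where $h$ is obtained from $u$ by replacing $z_iz_jz_pz_l'z_m'$ with $w$. By Lemma~\ref{lem:ids}(d), the result does not change if we replace $j$ with $p$ or $l$ with $m$. The claim follows.

{\it Case 2: $\nu<k$.} Now $u$ has at least four naked variables and a variable $z_l$ of order $s\ge2$. Let $z_i,z_j,z_p,z_q$ be distinct and naked. Apply \eqref{eq:triang} to the monomial $v$, using any of its derived variables and the pair $z_p,z_q$. In every additional monomial, $z_p$ or $z_q$ becomes derived, so after the substitution for $y$ these monomials contribute to $F_{\nu+1}$.

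First choose $y$ as the derived variable of $v$. We get
\[
N(u;l,i,j)\equiv\hat h|_{w=\Delta_{z_p,z_q}\Delta_{z_i,z_j}z_l},
\]
where $h$ is obtained from $u$ by replacing $z_iz_jz_pz_qz_l^{(s)}$ with $w^{(s-2)}$. By Lemma~\ref{lem:ids}(e),
\[
N(u;l,i,j)-N(u;l,i,q)\equiv
\hat h|_{w=E(z_i,z_p,z_q;z_j,z_l)}-\hat h|_{w=E(z_i,z_p,z_j;z_q,z_l)} .
\]
The first term on the right is $H|_{y=\Delta_{z_i,z_p}z_j}$ with $H=\hat h|_{w=\Delta_{y,z_q}z_l}$. All derived variables of $u$ are derived in each monomial of $\tau H$, and the substitution makes $z_j$ derived as well. So this term lies in $F_{\nu+1}$, and so does the second one. Hence the class of $N(u;l,i,j)$ does not depend on $i,j$.

Next choose a derived variable $z_m$, $m\ne l$. We get
\[
N(u;l,i,j)\equiv\hat g|_{y=\Delta_{z_i,z_j}z_l,\ w=\Delta_{z_p,z_q}z_m}\equiv N(u;m,p,q),
\]
where $g\in\Diff(n-4,k-2)$ is obtained from $u$ by making both replacements. Any naked pair $p,q$ is disjoint from some naked pair $i,j$, so the claim is proved.
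\end{proof}

In weight zero, one linear condition appears. Consider the differential algebra $\Bbbk[t^{\pm1/2}]$ with the derivation $d/dt$. For $f\in\Diff(2k,k)$, the value
\[
\varphi(f)=f\bigl(t^{1/2},\dots,t^{1/2}\bigr)
\]
is a constant.

\begin{Proposition}\label{prop:zero}
For $k\ge1$, the image of $\tau\colon\TP(2k,k)\to\Diff(2k,k)$ is $\ker\varphi$.
\end{Proposition}

\begin{proof}
Since $\{t^p,t^q\}=(p-q)t^{p+q-1}$, the span of the positive powers of $t^{1/2}$ is closed under the product and the bracket. It contains no nonzero constants, so $\varphi\tau=0$.

Call a monomial {\em simple} if all its variables have order at most one. On simple monomials, $\varphi=2^{-k}\ne0$. So it is enough to show that $\Diff(2k,k)$ is spanned by one simple monomial modulo the image of $\tau$.

If two simple monomials differ by an exchange of a derived and a naked variable then their difference is $h|_{y=\{z_i,z_j\}}$ with $h$ of weight one. It lies in the image by Proposition~\ref{prop:positive}. Hence all simple monomials are congruent. This settles the case $k=1$.

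Let $u$ be a monomial that is not simple. It has at least two naked variables, so we may form $v\in\Diff(2k-2,k-1)$ as in the previous proof. Let $v_0$ be a simple monomial in the same variables, with $y$ naked. By induction on $k$, $v-\lambda v_0$ is in the image of $\tau$ for some $\lambda\in\Bbbk$. Substitute $y=\Delta_{z_i,z_j}z_l$. Then $v_0$ turns into a simple monomial, and $v$ turns into $u$ plus monomials with more derived variables. Descending induction on $\nu(u)$ completes the proof.
\end{proof}

\section{The Kantor double of a transposed Poisson algebra}

Let $Z$ be a commutative algebra with a derivation and the bracket $a'b-ab'$, and let $Z[\partial]$ be its ring of differential operators. The operators $L_a,T_a$ of Section~3 specialize to the homomorphism $\rho\colon\Kan(Z)\to M_2(Z[\partial])^{(+)}$ given by
\begin{equation}\label{eq:matrix}
\rho(a)=\begin{pmatrix}a&0\\0&a\end{pmatrix},\qquad
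\rho(ax)=\begin{pmatrix}0&-2a\\2a\partial+a'&0\end{pmatrix},
\end{equation}
where the off-diagonal matrices are odd. Up to normalization, this is the known representation of a double of vector type \cite{McC,MSZ}.

Define a linear map $\pi\colon M_2(Z[\partial])\to Z$ as follows. If the upper left entry of $X$ is $\sum_jr_j\partial^j$ then
\[
\pi(X)=\sum_j\binom{-1/4}{j}r_j^{(j)} .
\]
The coefficients belong to $\mathbb Z[1/2]$, so they make sense in $\Bbbk$. For a sequence $\varepsilon\in\{0,1\}^n$ with $2k$ entries equal to $1$, put
\[
f_\varepsilon=\pi\bigl(\rho(z_1x^{\varepsilon_1})\cdots\rho(z_nx^{\varepsilon_n})\bigr)\in\Diff(n,k).
\]

\begin{Lemma}\label{lem:lift}
Every $f_\varepsilon$ has a preimage $\hat f_\varepsilon\in\TP(n,k)$ under $\tau$.
\end{Lemma}

\begin{proof}
For $n>2k$, use Proposition~\ref{prop:positive}. Let $n=2k$. The upper left entry of $\rho(t^{1/2}x)^{2k}$ is $(-4t\partial-1)^k$. We have $t^j\partial^j=t\partial(t\partial-1)\cdots(t\partial-j+1)$, and $\pi$ takes the value $j!\binom{-1/4}{j}$ on this entry. Hence $\pi$ evaluates every polynomial in $t\partial$ at $-1/4$. So $\varphi(f_\varepsilon)=0$, and Proposition~\ref{prop:zero} applies.
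\end{proof}

\begin{Theorem}\label{thm:TP}
The Kantor double of every transposed Poisson algebra over a field of characteristic not $2$ is a special Jordan superalgebra.
\end{Theorem}

\begin{proof}
Let $P$ be such an algebra, $J=\Kan(P)$, and let $T(J)$ be the tensor algebra of $J$. Its words are products of homogeneous elements of $J$, called letters. Let $I$ be the ideal spanned by the elements
\begin{equation}\label{eq:gen}
w_1\,r(u,v)\,w_2,\qquad r(u,v)=uv+(-1)^{|u||v|}vu-2\,u\cdot v,
\end{equation}
where $u,v$ are letters and $w_1,w_2$ are possibly empty words. By Lemma~\ref{lem:even}, it is enough to show that $I\cap P=0$. We only need to consider even elements \eqref{eq:gen}, and we call them {\em generators}.

Fix the preimages $\hat f_\varepsilon$, and define a linear map $\Pi$ from the span of nonempty even words to $P$ by
\[
\Pi\bigl((a_1x^{\varepsilon_1})\cdots(a_nx^{\varepsilon_n})\bigr)=\hat f_\varepsilon(a_1,\dots,a_n).
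\]
It is the identity on $P$. Suppose a generator is built from $n$ letters $a_ix^{\varepsilon_i}$, including $u$ and $v$, and $2k$ of them are odd. Its image under $\Pi$ is $H(a_1,\dots,a_n)$ for some $H\in\TP(n,k)$. Since \eqref{eq:matrix} is a homomorphism, $\tau H=0$. By Proposition~\ref{prop:positive}, $\Pi$ therefore vanishes on the generator in two cases:
\begin{itemize}
\item[(i)] some letter is even, so that $n>2k$;
\item[(ii)] all letters are odd, and some $a_i$ lies in the span $P^2$ of products.
\end{itemize}
Indeed, in case (ii) the substitution of a product for $z_i$ sends $H$ to $\TP(2k+1,k)$.

Write $P=P^2\oplus C$ and $W=Cx$. Define
\[
\Psi\colon T(W)\otimes\Lambda^2W\otimes T(W)\to T(J),\qquad
w_1\otimes(u\wedge v)\otimes w_2\mapsto w_1\,r(u,v)\,w_2 .
\]
Let $y\in I\cap P$. Then $y=y_1+\Psi(\eta)$, where $y_1$ is a combination of generators of types (i) and (ii), and $\eta$ has only components of even length. Let $\pr\colon T(J)\to T(W)$ be induced by the projection $J\to W$ along $P+P^2x$. It annihilates $y$ and all generators of types (i) and (ii). Hence $\eta$ lies in the kernel of the map
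\[
\pr\Psi\colon\ w_1\otimes(u\wedge v)\otimes w_2\mapsto w_1(uv-vu)w_2 .
\]

This kernel is spanned by the elements
\begin{align*}
\eta_1&=w_1\otimes(u\wedge v)\otimes w_2(pq-qp)w_3-w_1(uv-vu)w_2\otimes(p\wedge q)\otimes w_3,\\
\eta_2&=\cyc\bigl(w_1\otimes(ax\wedge bx)\otimes(cx)w_2-w_1(cx)\otimes(ax\wedge bx)\otimes w_2\bigr).
\end{align*}
This is the usual diamond argument \cite{Bergman}. Order a basis of $W$ and view the basis tensors as reductions $vu\to uv$, $v>u$, applied inside words. Two reductions of the same word are disjoint or overlap. Modulo $\eta_1$ or $\eta_2$, respectively, they differ by reductions of smaller words. If one reduction is chosen for each unsorted word then the images are linearly independent.

It remains to show that $\Pi\Psi$ vanishes on $\eta_1$ and $\eta_2$, for then $y=\Pi(y)=0$. First,
\[
\Psi(\eta_1)=2w_1\,r(u,v)\,w_2(p\cdot q)w_3-2w_1(u\cdot v)w_2\,r(p,q)\,w_3
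\]
is a combination of generators of type (i). Second, the Jacobi identity for commutators in $T(J)$ gives
\[
\Psi(\eta_2)=-2\cyc w_1\bigl(\{a,b\}(cx)-(cx)\{a,b\}\bigr)w_2 .
\]
Here $w_1$ and $w_2$ together consist of $2k-3$ odd letters $a_ix$, where $k\ge2$. For $e\in P$, we have
\[
\Pi\bigl(w_1(e(cx)-(cx)e)w_2\bigr)=H(e,c,a_1,\dots,a_{2k-3}),\qquad H\in\TP(2k-1,k-1).
\]
The only nonzero entry of $\rho(e)\rho(cx)-\rho(cx)\rho(e)$ is $-2ce'$. So $\tau H$ is obtained by substituting $ce'$ for one variable of a polynomial in $\Diff(2k-2,k-2)$. By Lemma~\ref{lem:absorb} and Proposition~\ref{prop:positive},
\[
H(e,c,a_1,\dots,a_{2k-3})=\sum_i\hat h_i\bigl(\Delta_{c,a_i}e,\ (a_j)_{j\ne i}\bigr),\qquad \hat h_i\in\TP(2k-3,k-2).
\]
Put $e=\{a,b\}$ and sum cyclically. The result is zero by Lemma~\ref{lem:ids}(c).
\end{proof}

\begin{Remark}
The proof does not embed $P$ into a differential algebra, and this is impossible in general. Every Lie algebra with the zero product is a transposed Poisson algebra, while the bracket $a'b-ab'$ satisfies the standard Lie identity of degree five. The same examples show that a unit is essential in Proposition~\ref{prop:nec}: they are also Poisson algebras, their doubles are special, and $\{\{a,b\},c\}$ need not vanish. We do not know a speciality criterion for arbitrary Jordan brackets without a unit.
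\end{Remark}

The commutator of a Novikov--Poisson algebra is a transposed Poisson bracket \cite{BBGW}. Thus Theorem~\ref{thm:TP} contains the speciality results of \cite{ZZ,FO2} quoted in the introduction. Since the Jordan identity for $\Kan(P)$ was not used in the proof, it also strengthens the theorem of \cite{FO1} that the bracket of a transposed Poisson algebra is a Jordan bracket.

\end{document}
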